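\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\wE}{\widetilde E}
\newcommand{\wP}{\widetilde P}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\gap}{gap}

\title[Gaps between prime divisors]{Gaps between prime divisors: optimal Gaussian approximation and high moments}
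\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sofos proved that the number of gaps longer than a fixed $z$ between the prime divisors of a random integer has Gaussian moments. We approximate this count, simultaneously for all $z\ge0$, by an explicit Gaussian process. The error is logarithmic in the mean, and we prove that this is best possible. We also estimate the moments uniformly in $z$ and in their order, and determine exactly how far they stay Gaussian. Both results extend to the primes $p$ at which a random variety has no $\Q_p$-point.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
How closely do the gaps between the prime divisors of a random integer follow the exponential law? Let $p_1(m)<\dots<p_{\omega(m)}(m)$ be the primes dividing $m$. The gaps are described by the function
\[
z\longmapsto\omega_z(m):=\#\{1\le i<\omega(m):\log\log p_{i+1}(m)-\log\log p_i(m)>z\}\qquad(z\ge0).
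\]
For an integer $n\ge16$ put $L=\log\log n$ and
\begin{equation}\label{notation}
\lambda_z=\e^{-z}L,\qquad \theta=z\e^{-z}\in[0,1/\e],\qquad \sigma^2=(1-2\theta)\lambda_z .
\end{equation}
Erd\H os~\cite{Erdos} showed that $\omega_z(m)\sim\lambda_z$ for almost all $m\le n$. Sofos~\cite[Theorem 1.1]{Sofos} proved that
\begin{equation}\label{sofos}
\frac1n\sum_{m\le n}(\omega_z(m)-\lambda_z)^r=(\mu_r+o(1))\sigma^r,
\end{equation}
where $\mu_r$ is the $r$-th standard Gaussian moment. De la Bret\`eche and Tenenbaum~\cite{BT} replaced $o(1)$ by $O((\log L)^{1+r/2}/\sqrt L)$ and obtained the rate $O((\log L)/\sqrt L)$ in the central limit theorem. In these results both $z$ and $r$ are fixed. We remove both restrictions.

Our first theorem treats all $z$ at once. For a standard Brownian motion $W$ let
\begin{equation}\label{defG}
G(z):=W(\e^{-z})-\int_0^z\e^{y-z}W(\e^{-y})\dd y=\e^{-z}\Big(W(1)-\int_{\e^{-z}}^1\frac{\mathrm dW(s)}s\Big).
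\end{equation}
This is a bounded continuous centred Gaussian process, and the second expression gives
\begin{equation}\label{cov}
E[G(y)G(z)]=\e^{-\max(y,z)}-(y+z)\e^{-y-z}.
\end{equation}
By a \emph{coupling} we mean a probability space that carries a uniformly distributed integer $m\in[1,n]$ and a copy of $G$. Its error is
\[
\cR(z):=\omega_z(m)-\lambda_z-\sqrt L\,G(z).
\]

\begin{theorem}\label{thm1}
There are absolute constants $c,C>0$ such that the following hold for all $n\ge16$.

\textup{(a)} There is a coupling such that, for all $w\ge0$,
\[
P\big[\,|\cR(z)|\le C\log(2+\lambda_z)+w\ \text{ for all } z\ge0\,\big]\ge1-C\e^{-cw}.
\]

\textup{(b)} Every coupling satisfies, for all $z\ge0$ and $1\le w\le L$,
\[
P\Big[\sup_{z\le y\le z+1}|\cR(y)|\ge\frac{\log\lambda_z}{20}\Big]\ge1-\frac C{\sqrt{\lambda_z}}
\qquad\text{and}\qquad
P\Big[\sup_{0\le y\le1}|\cR(y)|\ge w\Big]\ge\e^{-Cw}.
\]
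\end{theorem}

Thus both the logarithm and the exponential tail in (a) are optimal. In particular,
\[
\inf_{\text{couplings}}E\Big[\sup_{z\ge0}|\cR(z)|^r\Big]^{1/r}\asymp r+\log\log\log n\qquad(1\le r\le L).
\]
Part (a) implies \eqref{sofos} for fixed $r$ and any $z=z(n)$ with $\lambda_z\to\infty$, and it gives all mixed moments at several thresholds. It also answers the opening question. Since $\omega(m)=\omega_0(m)+1$ for $m>1$, we have the convergence in law
\[
\sqrt{\log\log n}\ \sup_{z\ge0}\Big|\frac{\omega_z(m)}{\omega(m)}-\e^{-z}\Big|\longrightarrow\sup_{z\ge0}|G(z)-\e^{-z}G(0)|.
\]

Our second theorem lets $r$ grow, beyond the point where the moments cease to be Gaussian. For complex $|t|\le1/3$ and real $0<|\tau|\le1/6$ define
\[
\Psi_z(t):=\frac1{1-2\theta}\Big(\sum_{k\ge1}\frac{(-k\theta)^{k-1}}{k!}(\e^t-1)^k-t\Big),\qquad
F_z(\tau):=\min_{1/2\le y\le2}\Big(\frac{\Psi_z(\tau y)}{\tau^2}-\log y-\frac12\Big).
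\]
We shall see that, uniformly in $z$,
\begin{equation}\label{Fexp}
F_z(\tau)=\frac\alpha6\tau+\Big(\frac\beta{24}-\frac{\alpha^2}{16}\Big)\tau^2+O(|\tau|^3),\quad
\alpha=\frac{(1-3\theta)^2}{1-2\theta},\quad\beta=\frac{1-14\theta+54\theta^2-64\theta^3}{1-2\theta}.
\end{equation}
Write $x_\pm=\max(\pm x,0)$, and let $\nu_r=2^{r/2}\Gamma(\frac{r+1}2)/\sqrt\pi$ be the $r$-th absolute Gaussian moment.

\begin{theorem}\label{thm2}
There is an absolute $c>0$ such that, for all $n\ge16$, all $z\ge0$ and all real $1\le r\le c\sigma^2$,
\[
\frac1n\sum_{m\le n}(\omega_z(m)-\lambda_z)_\pm^r=\frac{\nu_r\sigma^r}2\exp\Big(rF_z\Big(\pm\frac{\sqrt r}\sigma\Big)\Big)\Big(1+O\Big(\frac{\sqrt r}\sigma\Big)\Big),
\]
with an absolute implied constant.
\end{theorem}

This determines the exact range of Sofos' formula.

\begin{corollary}\label{cor}
Let $z=z(n)\ge0$ be arbitrary and let $R=R(n)\to\infty$. The left side of \eqref{sofos} is $(1+o(1))\mu_r\sigma^r$ uniformly for even $r\le R$ if and only if
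\[
(1-3z\e^{-z})^2R^{3/2}+R=o(\sigma).
\]
For fixed $z$ this means $R=o((\log\log n)^{1/3})$, except at the two roots $z=0.619\ldots$ and $z=1.512\ldots$ of $\e^z=3z$, where it means $R=o((\log\log n)^{1/2})$.
\end{corollary}

For $z=0$, Granville and Soundararajan~\cite{GS} obtained the range $r=o(L^{1/3})$. Gorodetsky~\cite{Gor} showed that it is sharp and that Poisson moments govern the higher moments, so we claim no novelty for Theorem~\ref{thm2} at $z=0$. The range where $\lambda_z$ is bounded is the subject of the Poisson limit theorems of Galambos~\cite{Gal}; see also Tenenbaum~\cite{Ten}.

Theorem~\ref{thm1} requires an equally precise result for the spacings of a Poisson process. The Gaussian approximations that we know for $k$ uniform spacings have an error of order $k^{1/4}$, up to logarithms; see Aly--Beirlant--Horv\'ath~\cite{ABH} and Lo~\cite{Lo}. We reach a logarithmic error by combining Durbin's transformation~\cite{Durbin} with the theorem of Koml\'os--Major--Tusn\'ady~\cite{KMT}. We then undo a random time change, following an idea that Kurtz~\cite{Kurtz} used for Markov chains.

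\begin{remark}
The comparison of prime divisors with a Poisson process refines the Kubilius model, for which see~\cite{Gor2}. The idea of measuring it by the number of inserted and deleted primes is due to Arratia~\cite{Arratia}. We implement it with a maximal agreement coupling in the sense of V\"ollering~\cite{Vol}.
\end{remark}

\begin{remark}
Theorem~\ref{thm2} is an asymptotic formula when $r=o(\sigma^2)$. We do not obtain asymptotics for larger $r$, where the moments should depend on arithmetic information that the Poisson model ignores.
\end{remark}

\subsection{Extensions to families of varieties}
The proofs use only sieve axioms. In \S\ref{s3} we verify them for the primes $p$ at which a random fibre of a fibration has no $\Q_p$-point. The resulting Theorem~\ref{thm3} strengthens \cite[Theorem 3.2]{Sofos} and the Erd\H os--Kac law of Loughran--Sofos~\cite{LS}.

\section{The proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s2}
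\subsection{Setting up the model}
We identify finite sets of primes with square-free integers. The letter $d$ always denotes a square-free integer.

\begin{definition}
A family $\cS=\cS_n$ of random finite sets of primes is \emph{admissible of dimension $\kappa>0$} if there are $K\ge1$, $\eta\in(0,1]$, $b\in\R$ and a multiplicative function $g$ with $0\le g(p)<1$, all independent of $n$, such that the following hold once the primes $p\le K$ are deleted from $\cS$.
\begin{itemize}
\item[(H1)] $\ell(y):=-\sum_{p\le y}\log(1-g(p))=\kappa\log\log y+b+O(1/\log y)$ for $y\ge2$.
\item[(H2)] With $\varepsilon_d:=P[d\mid\cS]-g(d)$, we have $\sum_{d\le n^\eta}A^{\omega(d)}|\varepsilon_d|\ll_A(\log n)^{-A}$ for every $A\ge1$.
\item[(H3)] $\prod_{p\in\cS}p\le n^K$.
\end{itemize}
\end{definition}

The prime divisors of a uniform integer in $[1,n]$ are admissible with $\kappa=K=1$, $\eta=1/2$ and $g(p)=1/p$. This follows from Mertens' theorem and $|\varepsilon_d|\le1/n$.

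For a finite set $I\subset\R$ let $\gap_z(I)$ be the number of pairs of consecutive elements of $I$ at distance greater than $z$. We shall often use the fact that \emph{inserting one point changes $\gap_z$ by at most $1$}.

We prove Theorems~\ref{thm1}, \ref{thm2} and Corollary~\ref{cor} for every admissible family, with
\[
L:=\kappa\log\log n\ge1,\qquad\omega_z:=\gap_z\{\kappa\log\log p:p\in\cS\}
\]
and the notation \eqref{notation}. Constants may depend on the family, but never on $n$, $z$ or $r$. We put $\Lambda(z)=\log(2+\lambda_z)$. A random variable $\cE\ge1$ is \emph{light-tailed} if $P[\cE>w]\ll\e^{-cw}$ for some constant $c>0$.

The model is a Poisson process $\Pi$ of intensity $1$ on $(0,L)$. We use two versions of its gap count,
\[
N(z):=\gap_z(\Pi\cup\{0,L\})\qquad\text{and}\qquad Y_z:=\gap_z(\Pi\cup\{L\}).
\]
Let $\Pi^{(k)}$ be the set of $k$-tuples of distinct points of $\Pi$. The Mecke formula~\cite[Theorem 4.4]{LP} states that, for measurable $\varphi\ge0$,
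\begin{equation}\label{mecke}
E\sum_{\mathbf s\in\Pi^{(k)}}\varphi(\mathbf s,\Pi)=\int_{(0,L)^k}E[\varphi(\mathbf s,\Pi\cup\{s_1,\dots,s_k\})]\dd\mathbf s.
\end{equation}

\subsection{Gaussian approximation of the model via a time change}
Let $T(z)=\int_z^\infty N(y)\dd y$, so that $T(0)=L$ and $T'=-N$ almost everywhere. Let $\cP(t)$, $t\ge0$, be the counting function of a Poisson process of intensity $1$.

\begin{lemma}[Durbin's transformation]\label{durbin}
The process $N$ can be realised as a function of $\cP$ in such a way that $|N(z)-\cP(T(z))|\le1$ for all $z\ge0$.
\end{lemma}
\begin{proof}
Let $s_1<\dots<s_{k-1}$ be the jumps of $\cP$ in $(0,L)$, and let $s_0=0$, $s_k=L$. Put $\gamma_j=\sum_{i=j}^k(s_i-s_{i-1})/i$ and $\gamma_{k+1}=0$. This defines an affine bijection from the simplex of the $s_i$ onto $\{\gamma_1>\dots>\gamma_k>0,\ \sum\gamma_j=L\}$. Given $k$, the vector $(\gamma_j)$ is therefore uniform on the latter set. Hence it has the law of the gaps of $\Pi\cup\{0,L\}$ in decreasing order, and we may take $N(z)=\#\{j:\gamma_j>z\}$.

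Then $T(\gamma_{j+1})=\sum_{i\le j}(\gamma_i-\gamma_{j+1})=s_j$. For $\gamma_{j+1}\le z<\gamma_j$ we thus have $N(z)=j$ and $T(z)\in(s_{j-1},s_j]$. For $z\ge\gamma_1$ we have $N(z)=T(z)=0$.
\end{proof}

\begin{lemma}\label{kmt}
One can couple $\cP$ with a standard Brownian motion $W$ so that, for all $0\le s\le t$,
\[
|\cP(t)-t-W(t)|\le Q(t)\qquad\text{and}\qquad(W(t)-W(s))^2\le(1+t-s)Q(t),
\]
where $Q(t)=C\log(2+t)+\cE$ and $\cE$ is light-tailed.
\end{lemma}
\begin{proof}
By \cite[Theorem 1]{KMT}, applied to the increments of $\cP$, there is a coupling with
\[
P\Big[\max_{i\le j}|\cP(i)-i-W(i)|>C\log j+w\Big]\ll\e^{-cw}\qquad(j\in\mathbb N,\ w\ge0).
\]
For integers $0\le i\le j$, consider the supremum of $(W(t)-W(s))^2/(1+t-s)$ over $s\in[i,i+1]$ and $t\in[j,j+1]$ with $s\le t$. It is at most $8\max_{[i,j+1]}|W-W(i)|^2/(j+1-i)$, so it exceeds $w$ with probability at most $4\e^{-w/16}$.

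Replace $w$ by $w+C'\log(2+j)$ in both bounds, with $C'$ large, and sum over $i$ and $j$. This gives the second inequality, and the first one for integral $t$. As $\cP$ is monotone, the first follows for all $t$ after multiplying $Q$ by a constant.
\end{proof}

\begin{proposition}\label{gauss}
There is a coupling of $N$ and $G$, and a light-tailed $\cE$, such that
\[
N(z)-\lambda_z-\sqrt L\,G(z)\ll\Lambda(z)+\cE\qquad(z\ge0).
\]
\end{proposition}
\begin{proof}
Use Lemmas~\ref{durbin} and~\ref{kmt}, and put $\cH(z)=\Lambda(z)+\cE$. Since $\Lambda$ is $1$-Lipschitz,
\begin{equation}\label{slow}
\cH(y)\le(1+z-y)\cH(z)\qquad(0\le y\le z).
\end{equation}
Consequently, if $a\in\{\frac12,1\}$ and $\varphi$ is locally Lipschitz with $\varphi(0)=0$, then
\begin{equation}\label{gronwall}
|\varphi'+a\varphi|\le\tfrac34a|\varphi|+O(\cH^a)\ \text{ almost everywhere}\quad\Longrightarrow\quad\varphi\ll\cH^a.
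\end{equation}
Indeed, the hypothesis gives $|\varphi(z)|\ll\int_0^z\e^{a(y-z)/4}\cH(y)^a\dd y$.

\emph{Step 1: an approximation to $T$ that depends only on $W$.} For $t>0$ let $h(t)$ be the point of $[-\frac12,\frac12]$ nearest to $W(t)/t$. From $W(t)^2\le(1+t)Q(t)$ and $Q\ge1$ we get
\begin{equation}\label{hbounds}
th(t)^2\le h(t)W(t)\le2Q(t),\qquad|W(t)-th(t)|=(|W(t)|-t/2)_+\le Q(t).
\end{equation}
Let $\hT:[0,\infty)\to(0,L]$ be the inverse of the function $t\mapsto\int_t^L\mathrm ds/(s(1+h(s)))$. From now on $h$ stands for $h(\hT(z))$. Then $\hT(0)=L$ and $\hT'=-(1+h)\hT$.

Put $q=\hT^{1/2}-\lambda_z^{1/2}$. Since $\hT\le2\lambda_z+2q^2$, we have $Q(\hT)\ll\cH+\log(1+q^2)$. By \eqref{hbounds},
\[
|q'+q/2|=\tfrac12|h|\hT^{1/2}\le Q(\hT)^{1/2}\le\tfrac38|q|+O(\cH^{1/2}).
\]
Hence \eqref{gronwall} yields
\begin{equation}\label{qbound}
q^2\ll\cH\qquad\text{and}\qquad Q(\hT)\ll\cH.
\end{equation}
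Next put $\delta=T-\hT$ and $Q^*=Q(\hT+|\delta|)\ll\cH+\log(1+|\delta|)$. The two lemmas give
\[
|N-T-W(T)|\le1+Q^*,\qquad|W(T)-W(\hT)|\le\tfrac12(1+|\delta|+Q^*).
\]
Together with \eqref{hbounds} they show that $|\delta'+\delta|=|N-T-h\hT|\le\frac34|\delta|+O(\cH)$ almost everywhere. Thus $\delta\ll\cH$ by \eqref{gronwall}, and the last display gives
\begin{equation}\label{step1}
N(z)=T(z)+U(z)+O(\cH(z)),\qquad U(z):=W(\hT(z)).
\end{equation}

\emph{Step 2: a new Brownian motion.} Replacing $U(z)$ by $W(\lambda_z)$ would cost about $\lambda_z^{1/4}$, so we replace $W$ as well. The process $B(v)=vW(1/v)$ is a standard Brownian motion, and $h(1/v)$ is a function of $B(v)$. The number $1/\hT(z)\le\e^{3z/2}/L$ is the time at which the adapted, strictly increasing process
\[
v\longmapsto\int_{1/L}^v\frac{\mathrm ds}{s(1+h(1/s))}
\]
reaches $z$. It is therefore a bounded stopping time for $B$. Hence $M(z)=B(1/\hT(z))$ is a continuous martingale in the time-changed filtration, and $\mathrm d\langle M\rangle=\mathrm d(1/\hT)=(1+h)\hT^{-1}\mathrm dz$. By L\'evy's characterisation~\cite[Chapter IV]{RY},
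\[
B^*(z):=\int_0^z\big(\hT/(1+h)\big)^{1/2}\dd M
\]
is a standard Brownian motion independent of $M(0)=B(1/L)$. Define
\[
U^*(z):=\lambda_z\Big(M(0)+\int_0^z\lambda_y^{-1/2}\dd B^*(y)\Big).
\]
The bracket is a centred Gaussian process with independent increments and variance $1/\lambda_z$. So $U^*$ has covariance $\min(\lambda_y,\lambda_z)$. In other words, $U^*(z)=\sqrt L\,W^*(\e^{-z})$ for a standard Brownian motion $W^*$ on $[0,1]$.

\emph{Step 3: comparing $U$ with $U^*$.} We have $U=\hT M$ and $U(0)=U^*(0)$, and
\[
\mathrm dU=-(1+h)U\dd z+((1+h)\hT)^{1/2}\dd B^*,\qquad\mathrm dU^*=-U^*\dd z+\lambda_z^{1/2}\dd B^*.
\]
With $\rho=((1+h)\hT)^{1/2}-\lambda_z^{1/2}$ it follows that
\[
U(z)-U^*(z)=-\int_0^z\e^{y-z}hU\dd y+\e^{-z}I(z),\qquad I(z):=\int_0^z\e^y\rho(y)\dd B^*(y).
\]
By \eqref{hbounds} and \eqref{qbound} we have $hU\ll\cH$ and $|\rho|\le|q|+|h|\hT^{1/2}\ll\cH^{1/2}$. By \eqref{slow}, the first integral is $O(\cH(z))$, and $\langle I\rangle_z\le C_1\e^{2z}\cH(z)$ for a constant $C_1$.

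The exponential martingale inequality states that $P[\sup_{z\le j}|I(z)|\ge a,\ \langle I\rangle_j\le v]\le2\e^{-a^2/(2v)}$. Hence
\[
P\Big[\sup_{z\le j}|I(z)|\ge\sqrt{2C_1}\,\e^j(\Lambda(j)+w),\ \cE\le w\Big]\le2\e^{-\Lambda(j)-w}.
\]
The sum of the right side over the integers $1\le j\le1+\log L$ is $O(\e^{-w})$. Taking $j=\lfloor z\rfloor+1$, we obtain $U-U^*\ll\Lambda+\cE'$ on $[0,\log L]$ for a light-tailed $\cE'$.

For $z>\log L$ we have $\hT\le(1+|q|)^2\ll\cH$, so $U^2\le(1+\hT)Q(\hT)\ll\cH^2$. Moreover $|U^*(z)|\le\sqrt L\sup_{t\le1/L}|W^*(t)|$, which has a Gaussian tail independent of $L$. After enlarging $\cE$ we therefore have $U-U^*\ll\cH$ for all $z\ge0$.

\emph{Step 4: conclusion.} Now \eqref{step1} reads $N=T+U^*+O(\cH)$. The function
\[
\varphi(z)=T(z)-\lambda_z+\int_0^z\e^{y-z}U^*(y)\dd y
\]
satisfies $\varphi(0)=0$ and $\varphi'+\varphi=T+U^*-N\ll\cH$. Thus $\varphi\ll\cH$ by \eqref{gronwall}, and
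\[
N(z)=\lambda_z+U^*(z)-\int_0^z\e^{y-z}U^*(y)\dd y+O(\cH(z)).
\]
This is the claim, with $G$ built from $W^*$ by \eqref{defG}.
\end{proof}

\subsection{Moments of the model via the saddle point method}
Write $Y=Y_z-\lambda_z$.

\begin{lemma}\label{laplace}
For all $z\ge0$ and complex $|t|\le1/3$ we have $E[\e^{tY}]=\e^{\sigma^2\Psi_z(t)}(1+O(|t|))$.
\end{lemma}
\begin{proof}
For $z=0$ this is the Laplace transform of the Poisson law, so let $z>0$. The variable $Y_z$ counts the $s\in\Pi$ with $s+z<L$ and $\Pi\cap(s,s+z]=\varnothing$. By \eqref{mecke}, $E\binom{Y_z}k=\e^{-kz}(L-kz)_+^k/k!$. With $v=\e^t-1$, so that $|v|\le1/2$, we get
\[
E[\e^{tY_z}]=\sum_{0\le k\le L/z}\frac{(v\e^{-z})^k(L-kz)^k}{k!}.
\]
We extend the sum to all $k\ge0$. Since $k^k/k!\le\e^{k-1}$ and $\theta\le1/\e$, a term with $k>L/z$ has modulus at most $|v|^k\theta^kk^k\e^{-L/z}/k!\le|v|^k\e^{-L/z}$. The total error is thus at most $2|v|\e^{-L/z}$.

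Let $\mathcal T(w)=\sum_{k\ge1}k^{k-1}w^k/k!$. Lagrange inversion gives
\[
\sum_{k\ge0}\frac{(s+k)^kw^k}{k!}=\frac{\e^{s\mathcal T(w)}}{1-\mathcal T(w)}\qquad(|w|<1/\e).
\]
Taking $s=-L/z$ and $w=-\theta v$, we find that the extended sum equals $\e^{\chi L}/(1+z\chi)$, where
\[
\chi=\e^{-z}\sum_{k\ge1}\frac{(-k\theta)^{k-1}}{k!}v^k.
\]
The coefficients of this series have modulus at most $1$, so $|\chi|\le2|v|\e^{-z}$. Hence $|z\chi|\le|v|$ and $|\e^{\chi L}|\ge\e^{-L/z}$. Therefore $E[\e^{tY_z}]=\e^{\chi L}(1+O(|v|))$, and $\chi L-t\lambda_z=\sigma^2\Psi_z(t)$.
\end{proof}

The same bound on the coefficients shows that $\Psi_z$ is analytic and bounded on $|t|\le0.4$, uniformly in $z$. Expanding its first four terms gives
\[
\Psi_z(t)=\frac{t^2}2+\frac{\alpha t^3}6+\frac{\beta t^4}{24}+O(|t|^5).
\]
For small $|\tau|$ the function minimised in the definition of $F_z(\tau)$ is thus strictly convex, with minimum at $y=1-\alpha\tau/4+O(\tau^2)$. Substituting this value proves \eqref{Fexp}.

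Now let $\tau=\sqrt r/\sigma$ be small, and let $t=\tau y$ for the minimising $y$. Then
\begin{equation}\label{saddle}
t=\tau(1+O(\tau)),\qquad\sigma^2t\Psi_z'(t)=r,\qquad t^{-r}\e^{\sigma^2\Psi_z(t)}=\tau^{-r}\e^{r/2}\e^{rF_z(\tau)}.
\end{equation}

\begin{proposition}\label{modelmom}
If $c$ is small and $1\le r\le c\sigma^2$, then $E[Y_\pm^r]=\frac12\nu_r\sigma^r\e^{rF_z(\pm\tau)}(1+O(\tau))$.
\end{proposition}
\begin{proof}
We treat $Y_+$; for $Y_-$ replace $Y$ by $-Y$ and $\Psi_z(t)$ by $\Psi_z(-t)$. Laplace inversion gives
\begin{equation}\label{inversion}
x_+^r=\frac{\Gamma(r+1)}{2\pi t^r}\int_\R\frac{\e^{t(1+iy)x}}{(1+iy)^{r+1}}\dd y\qquad(x\in\R,\ t>0).
\end{equation}
Put $\varphi(y)=\e^{-\sigma^2\Psi_z(t)}E[\e^{t(1+iy)Y}]$. By \eqref{saddle},
\[
E[Y_+^r]=\frac{\Gamma(r+1)\e^{r/2}}{2\pi\tau^r}\,\e^{rF_z(\tau)}J,\qquad J:=\int_\R\frac{\varphi(y)\dd y}{(1+iy)^{r+1}}.
\]
Let $J_0$ be the same integral with $\varphi_0(y)=\e^{iry-ry^2/2}$ in place of $\varphi$. Apply \eqref{inversion}, with $\tau$ in place of $t$, to a centred Gaussian of variance $\sigma^2$. This gives
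\[
\frac{\nu_r\sigma^r}2=\frac{\Gamma(r+1)\e^{r/2}}{2\pi\tau^r}J_0.
\]
By Stirling's formula, $\nu_r\asymp(r/\e)^{r/2}$ and $J_0\asymp r^{-1/2}$. It remains to show that $J-J_0\ll\tau/\sqrt r$.

Let $c_1>0$ be a small constant, and take $c\le c_1^2$. For $|y|\le c_1/\tau$, Taylor's theorem and \eqref{saddle} give
\[
\sigma^2\big(\Psi_z(t+ity)-\Psi_z(t)\big)=iry-\tfrac12ry^2\big(1+O(\tau(1+|y|))\big),
\]
where the $O$-term has modulus at most $1/2$. By Lemma~\ref{laplace},
\[
\varphi(y)-\varphi_0(y)\ll\tau(1+|y|)(1+ry^2)\e^{-ry^2/4}
\]
in this range, which contributes $O(\tau/\sqrt r)$. For all $y$ we have $|\varphi(y)|\le\varphi(0)\ll1$. So the range $|y|>c_1/\tau$ contributes $\ll(\tau/c_1)^r/r\ll\tau/r$.
\end{proof}

\subsection{Comparing the primes with the model}
The intervals $I_p=(\ell(p-1),\ell(p)]$ partition $(0,\infty)$. Put
\[
\cX:=\{p:\Pi\cap I_p\ne\varnothing\}.
\]
For the primes with $\ell(p)<L$, the events $p\in\cX$ are independent and have probabilities $g(p)$. Write $p(s)=p$ when $s\in I_p$. By (H1) there is a constant $C_0$ such that
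\begin{equation}\label{location}
\log p(s)\asymp\e^{s/\kappa},\qquad|s-\kappa\log\log p(s)-b|\le\tfrac12C_0\e^{-s/\kappa}.
\end{equation}
Let $D_z$ be the number of pairs $s<s'$ of consecutive points of $\Pi$ with $|s'-s-z|\le C_0\e^{-s/\kappa}$. For any other consecutive pair, $s'-s>z$ holds if and only if $\kappa\log\log p(s')-\kappa\log\log p(s)>z$. Hence, however $\cS$ and $\Pi$ are coupled,
\begin{equation}\label{compare}
\max\big(|\omega_z-N(z)|,|\omega_z-Y_z|\big)\le2+D_z+\#(\cS\triangle\cX).
\end{equation}

High moments come from atypical values of $Y_z$, so we must control the right side under a change of measure. For $z\ge0$ and $t\in[-1,1]$ put
\[
\wE[Z]:=E[Z\e^{tY_z}]/E[\e^{tY_z}],
\]
and let $\wP$ be the associated probability. All bounds below are uniform in $z$ and $t$, and $A\ge1$ is arbitrary. Inserting $k$ points multiplies $\e^{tY_z}$ by at most $\e^k$. So \eqref{mecke} gives, for $\varphi\ge0$,
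\begin{equation}\label{tilt}
\wE\sum_{\mathbf s\in\Pi^{(k)}}\varphi(\mathbf s)\le\e^k\int_{(0,L)^k}\varphi,\qquad
\wE\exp\Big(\sum_{s\in\Pi}\varphi(s)\Big)\le\exp\Big(\e\int_0^L(\e^{\varphi}-1)\Big).
\end{equation}
The second bound follows from the first on expanding $\prod_s(1+(\e^{\varphi(s)}-1))$. Also, $0\le Y_z\le\#\Pi$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{crude}
\wE[Z]\le\e^{O(L)}E[Z^2]^{1/2}.
\end{equation}

\begin{lemma}\label{Dz}
We have $\wE[\e^{AD_z}]\ll_A1$. Moreover, there is a light-tailed $\cE$ such that $D_z\ll\Lambda(z)+\cE$ for all $z\ge0$ simultaneously.
\end{lemma}
\begin{proof}
If $D_z\ge2k-1$, then $k$ of the pairs counted have no endpoint in common, and these can be ordered in $k!$ ways. By \eqref{tilt}, $\wP[D_z\ge2k-1]\le(2\e^2C_0\kappa)^k/k!$. This proves the first claim.

Let $j\ge0$ be an integer, and suppose that $D_z\ge2k+1$ for some $z\ge j$. Choose $k+1$ of the pairs with no endpoint in common. The rightmost one bounds an interval that is free of points of $\Pi$ and has length $\gamma\ge j-C_0$. Each of the others satisfies $|s'-s-\gamma|\le2C_0\e^{-s/\kappa}$. By \eqref{mecke},
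\[
P\Big[\sup_{z\ge j}D_z\ge2k+1\Big]\le L\e^{C_0-j}\frac{(4C_0\kappa)^k}{k!}\ll\lambda_j\e^{-k}.
\]
Take $k=\lceil2\Lambda(j)+w\rceil$ and sum over $j$. The total is $O(\e^{-w})$, since $\sum_j\lambda_j(2+\lambda_j)^{-2}\ll1$. The second claim follows on taking $j=\lfloor z\rfloor$.
\end{proof}

We use the fundamental lemma of the sieve in the following form~\cite[Theorem 18.11]{Kou}.

\begin{lemma}\label{fund}
Let $(a_j)$ be non-negative and summable, let $g$ satisfy \textup{(H1)}, and let $\mathfrak P$ be a product of distinct primes not exceeding $y$. Suppose that $\sum_{d\mid j}a_j=Xg(d)+r_d$ for all $d\mid\mathfrak P$, where the sum is over $j$. Then, for $v\ge1$,
\[
\sum_{(j,\mathfrak P)=1}a_j=(1+O(v^{-v/2}))X\prod_{p\mid\mathfrak P}(1-g(p))+O\Big(\sum_{d\mid\mathfrak P,\ d\le y^v}|r_d|\Big).
\]
\end{lemma}

\begin{proposition}\label{couple}
There is a coupling of $\cS$ and $\Pi$, independent of $z$ and $t$, such that $\wE[\e^{A\#(\cS\triangle\cX)}]\ll_A1$.
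\end{proposition}
\begin{proof}
We may delete the primes $p\le K$ from $\cS$. We may also assume that $n$ is large, since otherwise any coupling works.

Put $y_u=n^{1/u}$ for integers $u_0\le u\le u_1:=\lceil\log\log n\rceil$. By (H1), $\ell(y_u)=L-\kappa\log u+O(1)$. We choose the constant $u_0\ge2/\eta$ so that $\ell(y_{u_0})<L$. Let $\cS_u$ and $\cX_u$ be the parts of $\cS$ and $\cX$ in $[1,y_u]$, and let $\mathcal B_u$ be the event $\cS_u\ne\cX_u$. Let $\Pi_u=\Pi\cap(0,\ell(y_u)]$; it determines $\cX_u$. The variable $Z_u=\#(\Pi\setminus\Pi_u)$ is independent of $\Pi_u$ and is Poisson with mean $O(\log u)$.

\emph{Step 1: the coupling.} For each $u$, partition the sets of primes up to $y_{u_0}$ according to their part in $[1,y_u]$. These partitions are nested. Go through their cells from the finest partition to the coarsest, and end with the whole space. In each cell, match the unmatched mass of the law of $\cS_{u_0}$ with that of the law of $\cX_{u_0}$ until one of the two runs out. The resulting coupling satisfies
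\[
P[\cS_u=\cX_u=a]=\min(P[\cS_u=a],P[\cX_u=a])\qquad\text{for all }u\text{ and }a.
\]
Complete $\cS_{u_0}$ to $\cS$ and $\cX_{u_0}$ to $\Pi$, independently, using their conditional laws. Given $(\cS_{u_0},\cX_{u_0})$, the law of $\Pi_u$ depends only on $\cX_u$. Hence
\[
P[\mathcal B_u\mid\Pi_u]=\delta_u(\cX_u),\qquad\delta_u(a):=\Big(1-\frac{P[\cS_u=a]}{P[\cX_u=a]}\Big)_+.
\]

\emph{Step 2: the sieve.} We have $P[\cX_u=a]=g(a)\prod_{p\le y_u,\,p\nmid a}(1-g(p))$. For $a\le n^{\eta/2}$, apply Lemma~\ref{fund} to the law of $\cS$ restricted to the multiples of $a$. We sift by the primes $p\le y_u$ not dividing $a$, with $X=g(a)$, $r_d=\varepsilon_{ad}$ and $v=\eta u/2$. This gives
\[
\delta_u(a)\ll_A\e^{-Au}+\mathbf 1_{a>n^{\eta/2}}+\xi(a),\qquad\text{where }0\le\xi\le1,\quad E[\xi(\cX_u)]\le\sum_{d\le n^\eta}2^{\omega(d)}|\varepsilon_d|.
\]
By (H2) and \eqref{crude}, $\wE[\xi(\cX_u)]\ll_A(\log n)^{-A}\ll_A\e^{-Au}$.

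If $a=\cX_u$ exceeds $n^{\eta/2}$, then \eqref{location} gives $\sum_{s\in\Pi_u}\e^{(s-\ell(y_u))/\kappa}\gg u$. By \eqref{tilt}, each exponential moment of this sum is bounded under $\wP$. So this event has $\wP$-probability $O_A(\e^{-Au})$. Altogether $\wE[\delta_u(\cX_u)]\ll_A\e^{-Au}$.

Let $Y'=\gap_z(\Pi_u\cup\{L\})$, so that $|Y_z-Y'|\le Z_u$. Then
\[
E[\e^{tY_z}\mathbf 1_{\mathcal B_u}\mid\Pi_u]\le\e^{tY'}E[\e^{2Z_u}]^{1/2}\delta_u(\cX_u)^{1/2},\qquad
E[\e^{tY_z}\mid\Pi_u]\ge\e^{tY'}E[\e^{-Z_u}].
\]
Since $A$ is arbitrary, it follows that
\begin{equation}\label{Bu}
\wP[\mathcal B_u]\le u^{O(1)}\wE[\delta_u(\cX_u)^{1/2}]\ll_A\e^{-Au}.
\end{equation}

\emph{Step 3: a crude bound for $\#\cS$.} Multiply the elements of $\cS$ in increasing order, and let $d$ be the last partial product not exceeding $n^\eta$. If $d\ne\cS$, then any $\omega(d)+1$ elements of $\cS$ have product greater than $n^\eta$. In either case (H3) gives $\#\cS\le(K/\eta)(\omega(d)+1)$. By (H1) and (H2),
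\begin{equation}\label{sizeS}
E[\e^{A\#\cS}]\ll_A\sum_{d\le n^\eta}\e^{AK\omega(d)/\eta}(g(d)+|\varepsilon_d|)\ll_A(\log n)^{O_A(1)}.
\end{equation}

\emph{Step 4: conclusion.} Outside $\mathcal B_u$ we have $\#(\cS\triangle\cX)\le Ku+Z_u$, by (H3). Split according to the least $u$ for which $\mathcal B_u$ fails, and let $\mathcal B_{u_0-1}$ be the whole space. This gives
\[
\wE[\e^{A\#(\cS\triangle\cX)}]\le\sum_{u=u_0}^{u_1}\e^{AKu}\wE[\e^{AZ_u}\mathbf 1_{\mathcal B_{u-1}}]+\wE[\e^{A(\#\cS+\#\Pi)}\mathbf 1_{\mathcal B_{u_1}}].
\]
By \eqref{tilt}, $\wE[\e^{2AZ_u}]\le u^{O_A(1)}$. By \eqref{crude} and \eqref{sizeS}, $\wE[\e^{2A(\#\cS+\#\Pi)}]\le\e^{O_A(u_1)}$. The proposition follows from the Cauchy--Schwarz inequality and \eqref{Bu}, applied with a sufficiently large constant in place of $A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Couple $\cS$ and $\Pi$ by Proposition~\ref{couple}. Then sample $G$ from its conditional law given $N$ in the coupling of Proposition~\ref{gauss}. Part (a) follows from \eqref{compare}, Lemma~\ref{Dz} and these two propositions, with $t=0$.

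For (b), put $\mathcal G(y)=\lambda_y+\sqrt L\,G(y)$. Since $\omega_y$ is non-increasing in $y$, every coupling satisfies
\begin{equation}\label{mono}
|\cR(y)|+|\cR(y')|\ge\mathcal G(y')-\mathcal G(y)\qquad(y<y').
\end{equation}
For the first bound we may assume that $\lambda=\lambda_z$ is large. By \eqref{defG} and scaling, there is a standard Brownian motion $W_1$ with
\[
\mathcal G(y)=\lambda_y+W_1(\lambda_y)-\Sigma(y),\qquad\Sigma(y)=\int_0^y\e^{s-y}W_1(\lambda_s)\dd s.
\]
As $\Sigma'(y)=W_1(\lambda_y)-\Sigma(y)$, we have
\[
E\sup_{[z,z+1]}|\Sigma'|\ll\sqrt\lambda+\int_0^{z+1}\e^{s-z}\lambda_s^{1/2}\dd s\ll\sqrt\lambda.
\]
So $|\Sigma'|\le\lambda/2$ on $[z,z+1]$ with probability $1-O(\lambda^{-1/2})$.

Put $l=\frac1{10}\log\lambda$, and take $\lfloor\lambda/(2l)\rfloor$ non-overlapping intervals of length $l$ in $[\lambda/2,\lambda]$. Across each of them, independently, $W_1$ decreases by at least $3l$ with probability $\gg\e^{-5l}=\lambda^{-1/2}$. With probability $1-O(\lambda^{-1/2})$ this happens for at least one interval, say $[\lambda_{y'},\lambda_y]$. Then $z\le y<y'\le z+1$ and $y'-y\le2l/\lambda$. Hence $\mathcal G(y')-\mathcal G(y)\ge-l+3l-l=l$, and \eqref{mono} gives the first bound.

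For the second bound take $y=w/L\le1$. The Gaussian variable $\mathcal G(y)-\mathcal G(0)$ has mean at least $-w$. By \eqref{cov} its variance is $L(1-\e^{-y})(1+2y\e^{-y})\ge w/2$. It therefore exceeds $2w$ with probability at least $\e^{-Cw}$, and \eqref{mono} applies again.\qed

\subsection{Proof of Theorem \ref{thm2}}
Use the coupling of Proposition~\ref{couple}. Put $X=\omega_z-\lambda_z$ and $D=|X-Y|$, and let $t\in(0,1]$ be as in \eqref{saddle}. By \eqref{compare}, Lemma~\ref{Dz} and Proposition~\ref{couple}, we have $\wE[\e^{2D}]\ll1$.

For $x>0$ one has $rx^{r-1}\le\e t(r/(\e t))^r\e^{tx}$. Integrating between $X$ and $Y$ gives
\[
|X_+^r-Y_+^r|\le\e t\Big(\frac r{\e t}\Big)^rD\,\e^{t(Y+D)}\le\e t\Big(\frac r{\e t}\Big)^r\e^{tY+2D}.
\]
Lemma~\ref{laplace} and \eqref{saddle} now yield
\[
E|X_+^r-Y_+^r|\ll\tau\Big(\frac r{\e t}\Big)^r\e^{\sigma^2\Psi_z(t)}=\tau\Big(\frac r\e\Big)^{r/2}\sigma^r\e^{rF_z(\tau)}\asymp\tau\nu_r\sigma^r\e^{rF_z(\tau)}.
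\]
The result for $X_+$ follows from Proposition~\ref{modelmom}. For $X_-$, apply the same argument to $-X$ and $-Y$, using $\wE$ with a negative parameter.\qed

\subsection{Proof of Corollary \ref{cor}}
Let $\varrho_r=E[X^r]/(\mu_r\sigma^r)$. If $\sigma\to\infty$ and $r\ll\sigma$ is even, then Theorem~\ref{thm2} and \eqref{Fexp} give
\begin{equation}\label{ratio}
\varrho_r=(1+o(1))\cosh\Big(\frac{\alpha r^{3/2}}{6\sigma}\Big)\exp\Big(\Big(\frac\beta{24}-\frac{\alpha^2}{16}\Big)\frac{r^2}{\sigma^2}\Big).
\end{equation}
Since $\alpha\asymp(1-3\theta)^2$ and $\alpha,\beta\ll1$, the stated condition is sufficient.

Conversely, suppose that $\varrho_r\to1$ uniformly for even $r\le R$. By the method of moments, $|X|/\sigma$ converges in law to the modulus of a standard Gaussian. This forces $\sigma\to\infty$. Indeed, $X$ lies in a translate of $\Z$, so along a subsequence with $\sigma$ bounded it would have an atom of mass $\gg1$.

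Suppose now that $\alpha R^{3/2}+R\ge\epsilon\sigma$ along a subsequence, for some fixed $\epsilon>0$. Define $R_0\le R$ by $\alpha R_0^{3/2}+R_0=\epsilon\sigma$. Then $R_0\to\infty$. On a further subsequence, $\alpha R_0^{3/2}/(6\sigma)\to a_1$ and $R_0/\sigma\to a_2$, where $6a_1+a_2=\epsilon$. If $a_2>0$, then $\alpha\to0$, so that $\theta\to1/3$ and $\beta\to-1/9$. In all cases, \eqref{ratio} with even $r\sim xR_0$ gives
\[
\cosh(a_1x^{3/2})\exp(-a_2^2x^2/216)=1\qquad\text{for every }x\in(0,1).
\]
Expanding at $x=0$ shows that $a_2=0$ and then that $a_1=0$, a contradiction.\qed

\section{Gaps between insoluble primes in families of varieties}\label{s3}
Let $V$ be a smooth projective variety over $\Q$, and let $f:V\to\PP^k$ be a dominant morphism with geometrically integral generic fibre. Let $Z\subsetneq\PP^k$ be the closed set over which $f$ is not smooth. For a rational point $x\notin Z$, the set
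\[
\cS(x):=\{p:f^{-1}(x)(\Q_p)=\varnothing\}
\]
is finite. Following~\cite{Sofos}, we put $\omega_{f,z}(x)=\gap_z\{\log\log p:p\in\cS(x)\}$.

The sieve dimension will be the invariant $\Delta(f)=\sum_D(1-\delta_D)$ of Loughran--Smeets~\cite{LSm}. Here $D$ runs over the codimension one points of $\PP^k$. The absolute Galois group of the residue field of $D$ acts through a finite group on the geometric components of $f^{-1}(D)$ of multiplicity one, and $\delta_D$ is the proportion of elements that fix at least one of them.

\begin{theorem}\label{thm3}
Assume that $\Delta=\Delta(f)\ne0$. Let $x$ be uniformly distributed among the rational points outside $Z$ of Weil height at most $n$, where $n$ is large. Then Theorems~\ref{thm1}, \ref{thm2} and Corollary~\ref{cor} hold with $\omega_{f,z/\Delta}(x)$ in place of $\omega_z(m)$, with $L=\Delta\log\log n$, and with constants depending on $f$.
\end{theorem}

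The equidistribution results used in~\cite{Sofos} and by Park--Sofos~\cite{PS} compare $P[p\in\cS(x)]$ with a density over $\mathbb F_p$, and they give level of distribution zero. We obtain a positive level by using the exact $p$-adic densities instead.

\subsection{Proof of Theorem \ref{thm3}}
By \S\ref{s2} it suffices to show that $\cS=\cS(x)$ is admissible of dimension $\Delta$. Fix an integral model of $f$, and let $\rho_p$ be the proportion of points of $\PP^k(\mathbb F_p)$ with non-split fibre. Forms are always evaluated at primitive vectors, and $K$ is a sufficiently large constant. We need the following facts from~\cite{LS}.
\begin{enumerate}
\item[(i)] For $q\ge1$ and $\Upsilon\subset\PP^k(\Z/q\Z)$ we have $P[x\bmod q\in\Upsilon]=\#\Upsilon/\#\PP^k(\Z/q\Z)+O(q^{k+2}n^{-1/2})$. This follows from Proposition 2.1, as $Z$ has $O(n^k)$ points of height at most $n$.
\item[(ii)] We have $\rho_p\ll1/p$ and $\sum_{p\le y}\rho_p=\Delta\log\log y+b'+O(1/\log y)$ for a constant $b'$ (Lemma 3.3 and Proposition 3.6).
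\item[(iii)] For $p>K$ we have $\limsup_{n\to\infty}|P[p\in\cS]-\rho_p|\ll p^{-2}$ (Proposition 3.4).
\item[(iv)] There are finitely many integral forms defining $Z$ whose values at $x$ are divisible by every $p\in\cS(x)$ with $p>K$ (proof of Lemma 3.1).
\end{enumerate}
One of the values in (iv) is non-zero, which proves (H3). Now fix a non-zero integral form $\Phi$ of degree $D\ge1$ that vanishes on $Z$.

\begin{lemma}\label{hensel}
There is an integer $l\ge1$ with the following property. Let $p>K$ and $x,x'\in\PP^k(\Q_p)$. Suppose that $v=v_p(\Phi(x))$ is finite and that $x'\equiv x\pmod{p^{2lv+1}}$. Then $v_p(\Phi(x'))=v$, and $f^{-1}(x')$ has a $\Q_p$-point if and only if $f^{-1}(x)$ has one.
\end{lemma}
\begin{proof}
The first claim is clear, so by symmetry one implication suffices. Let $\mathcal J$ be the ideal sheaf on $V$ generated locally by the $k\times k$ minors of $\mathrm df$. The section $f^*\Phi$ vanishes on the zero set of $\mathcal J$. By the Nullstellensatz, some power $(f^*\Phi)^l$ lies locally in $\mathcal J$. For large $K$ this relation extends to a smooth projective model $\mathcal V$ over $\Z[1/K!]$.

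Let $\xi\in V(\Q_p)=\mathcal V(\Z_p)$ lie above $x$. Local parameters at $\xi$ identify its residue disc with $(p\Z_p)^{\dim V}$. In a standard affine chart containing $x\bmod p$, the map $f$ is given on this disc by $k$ power series over $\Z_p$. By the relation above, some $k\times k$ minor of their Jacobian at $\xi$ has valuation at most $lv$. Hensel's lemma in the corresponding $k$ variables shows that every point congruent to $x$ modulo $p^{2lv+1}$ lies in the image of the disc.
\end{proof}

Let $\vartheta_p$ be the probability measure on $\PP^k(\Q_p)$ that is uniform modulo every power of $p$. Put $g(p)=1-\vartheta_p(f(V(\Q_p)))$ for $p>K$, and $g(p)=0$ otherwise.

\begin{proposition}\label{level}
There is $\epsilon>0$ such that $P[d\mid\cS]=g(d)+O(d^{k+2}n^{-\epsilon})$ for all square-free $d$ whose prime factors exceed $K$.
\end{proposition}
\begin{proof}
Give $\prod_{p\mid d}\PP^k(\Q_p)$ the product measure $\vartheta$, and define $h(x)=\prod_{p\mid d}p^{v_p(\Phi(x))}$ on this space. Let $M\ge1$. By Lemma~\ref{hensel}, for each integer $h\le M$ composed of primes dividing $d$, the events $\{h(x)=h\}$ and $\{h(x)=h,\ d\mid\cS(x)\}$ are unions of residue classes modulo $dh^{2l}$. Applying (i) to both and summing over $h$ gives
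\[
|P[d\mid\cS]-g(d)|\le\vartheta(h(x)>M)+O\big(M(dM^{2l})^{k+2}n^{-1/2}\big).
\]

After a linear change of variables that is invertible over $\Z[1/K!]$, the coefficient of $x_0^D$ in $\Phi$ is a unit at all $p>K$. Fix the other coordinates in $\Z_p$. If $p^j\mid\Phi$, then $x_0$ is within $p^{-j/D}$ of one of the $D$ roots of $\Phi$ in $\overline{\Q}_p$. Hence $\vartheta_p(v_p(\Phi)\ge j)\le2Dp^{-j/D}$.

It follows that $\int p^{v_p(\Phi)/(2D)}\dd\vartheta_p$ is bounded, and so it is at most $p$ for $p>K$. Markov's inequality gives $\vartheta(h(x)>M)\le dM^{-1/(2D)}$. It remains to choose $M$ so that $M^{1+2l(k+2)}=n^{1/4}$.
\end{proof}

Proposition~\ref{level} gives (H2) for any $\eta<\epsilon/(k+4)$. Letting $n\to\infty$ with $d=p$ and using (iii), we find that $g(p)=\rho_p+O(p^{-2})$. In particular $g(p)\le1/2$ when $K$ is large, and (ii) gives (H1) with $\kappa=\Delta$. This completes the proof of Theorem~\ref{thm3}.\qed

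\end{document}
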